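\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof that graphs with large girth\\ can have bounded $\ell_1$ distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii answered a question of Linial, Magen, and
Naor by showing that certain lifts of regular graphs have girths tending to
infinity and bounded $\ell_1$ distortions. We give a short proof of his theorem,
based on splitting an edge set into a path and cycles. The lift of a graph with
diameter $D$ and girth $g$ embeds into $\ell_1$ with distortion at most $1+2D/g$.
\medskip

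\begin{definition}
For a finite metric space $(X,d)$, the \emph{$\ell_1$ distortion} $c_1(X)$ is
the infimum of the numbers $K$ for which some map $F:X\to\ell_1$ satisfies
\[
\|F(x)-F(y)\|_1\le d(x,y)\le K\,\|F(x)-F(y)\|_1\qquad(x,y\in X).
\]
Our graphs are finite and simple, and carry the shortest path metric. The
\emph{girth} $g(G)$ is the least length of a cycle in $G$.
\end{definition}

Linial, Magen, and Naor \cite{LMN02} asked whether, for fixed $k\ge3$, there are
$k$-regular graphs with girths tending to infinity and bounded $\ell_1$
distortions. Ostrovskii \cite[Theorem 5]{Ost12} proved that there are. He starts
from $k$-regular graphs $G_n$ with
\begin{equation}\label{E:base}
g(G_n)\to\infty,\qquad g(G_n)\ge c\,\diam(G_n)
\end{equation}
for a constant $c>0$, and passes to the lifts studied by Arzhantseva, Guentner,
and \v Spakula \cite{AGS12}. Sequences satisfying \eqref{E:base} are classical;
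see Remark \ref{R:base}.

We keep his graphs and his embedding, and replace the proof. In \cite{Ost12} a
shortest path in the lift is projected to the base graph. Its repeated edges are
then controlled by an Euler trail argument, a count in the tree of
$2$-edge-connected components, and a rerouting argument. The result is the bound
$1+6/c$. Arzhantseva and Osajda \cite[\S7]{AO14} derive a bilipschitz estimate
for such lifts from the results of \cite{AGS12}, again by bounding the
repetitions along a shortest path. We do not need to know anything about
shortest paths in the lift. A formula for the embedding lets us write down one
walk which is short enough, and gives the bound $1+2/c$.

The ingredients have precedents. Khukhro \cite[proof of Proposition 1]{Khu14},
who credits Gournay with a simplification of that proof, splits a chain modulo
$m$ into a path and loops in order to compare two metrics at distances below the
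girth. Joining the pieces of a flow by paths traversed twice is the idea behind
the word length formula for free solvable groups in \cite{DLS93} and
\cite{MRUV10}. Our contribution is the observation that a crude form of these
two ideas proves the whole theorem. No result of these papers is used below.
\medskip

Let $G=(V,E)$ be a connected graph containing a cycle. We identify subsets of $E$
with their indicator vectors in $\ell_1(E)$, write $e$ for $\{e\}$, and use $+$
and $\sum$ for symmetric difference. The $\ell_1$ distance between
$A,B\subseteq E$ is thus $|A+B|$. Fix a spanning tree $T$ of $G$, and let $S$ be
the set of edges outside $T$.

\begin{definition}[\cite{AGS12}, \cite{Ost12}]
The \emph{lift} $\widetilde G$ has as vertices the pairs $(v,f)$ with $v\in V$
and $f\subseteq S$. For each edge $e=uv$ of $G$ and each $f\subseteq S$, it has
an edge \emph{over} $e$ which joins $(u,f)$ to $(v,f)$ if $e\notin S$, and to
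$(v,f+e)$ if $e\in S$.
\end{definition}

At a vertex $(u,f)$ there is exactly one edge over each edge of $G$ at $u$.
Hence every walk in $G$ starting at $u$ lifts to a walk of the same length
starting at $(u,f)$, and $\widetilde G$ is $k$-regular if $G$ is. For the same
reason, a cycle of $\widetilde G$ projects onto a subgraph of $G$ with all
degrees at least $2$. This subgraph contains a cycle, so
$g(\widetilde G)\ge g(G)$. The question of \cite{LMN02} is therefore answered by
the following theorem.

\begin{theorem}\label{T:main}
If $G$ has diameter $D$ and girth $g$, then $\widetilde G$ is connected and
\[
c_1(\widetilde G)\le 1+\frac{2D}{g}.
\]
In particular, $c_1(\widetilde G_n)\le 1+2/c$ for every sequence satisfying
\eqref{E:base}.
\end{theorem}

Choose a root of $T$, and let $T_v$ be the edge set of the path in $T$ from the
root to $v$. Then $T_u+T_v$ is the $uv$-path in $T$, and for $e=uv\in S$ the set
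$C_e=T_u+T_v+e$ is a cycle. The embedding is
\[
F(v,f)=T_v+\sum_{e\in f}C_e\ \subseteq E.
\]

\begin{lemma}\label{L:map}
The map $F$ is injective, and $F(x)+F(y)=e$ whenever $xy$ is an edge over $e$.
\end{lemma}

\begin{proof}
The set $F(v,f)$ determines $f=F(v,f)\cap S$, hence $T_v$, hence $v$. Let $xy$
be an edge over $e=uv$. Then $F(x)+F(y)$ equals $T_u+T_v$ if $e\notin S$, and
$T_u+T_v+C_e$ if $e\in S$. In both cases this is $e$.
\end{proof}

\begin{lemma}\label{L:walk}
Let $Z\subseteq E$ be the sum of a $uv$-path (empty if $u=v$) and some cycles.
Then $G$ has a $uv$-walk of length at most $(1+2D/g)|Z|$ such that $Z$ is the
set of edges which it traverses an odd number of times.
\end{lemma}

\begin{proof}
Adding or removing a cycle preserves the parity of every degree. So the vertices
of odd degree in $Z$ are $u$ and $v$, or there are none if $u=v$. Remove cycles
from $Z$, one at a time, until a forest remains. The number $m$ of removed
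cycles is at most $|Z|/g$. The forest has the same vertices of odd degree as
$Z$, and so has no other leaves. It is therefore a $uv$-path $P$, empty if $u=v$.

Start at $u$. For each removed cycle in turn, go to it along a shortest path of
$G$, go around it once, and return to $u$ along the same path. Finally follow
$P$ to $v$. The trips out and back cancel modulo $2$, so the edges traversed an
odd number of times are those of $Z$. The length is at most
$|Z|+2mD\le(1+2D/g)|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $x=(u,f)$ and $y=(v,h)$, and put
\[
Z=F(x)+F(y)=(T_u+T_v)+\sum_{e\in f+h}C_e .
\]
Take the walk which Lemma \ref{L:walk} provides for $Z$, and lift it starting at
$x$. By Lemma \ref{L:map}, each step over an edge $e$ adds $e$ to the value of
$F$. The lifted walk thus ends at a vertex where $F$ equals $F(x)+Z=F(y)$. Since
$F$ is injective, this vertex is $y$. Hence $\widetilde G$ is connected and
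\[
|Z|\le d_{\widetilde G}(x,y)\le\Bigl(1+\frac{2D}{g}\Bigr)|Z|,
\]
where the left inequality holds because each step changes one coordinate of $F$.
As $|Z|=\|F(x)-F(y)\|_1$, the theorem follows.
\end{proof}

\begin{remark}[On the base graphs]\label{R:base}
Erd\H os and Sachs \cite{ES63} showed that for all $k,n\ge3$ there is a
$k$-regular graph $G_n$ with $\diam(G_n)\le n\le g(G_n)$. So we may take $c=1$ in
\eqref{E:base}, and obtain for every $k\ge3$ a sequence of $k$-regular graphs with
girths tending to infinity and $\ell_1$ distortions at most $3$. For
completeness we recall why the graphs $G_n$ exist.

By Lemma \ref{L:map}, the projection of a cycle of $\widetilde G$ traverses each
edge an even number of times. It also contains a cycle, so
$g(\widetilde G)\ge2g(G)$, as noted in \cite{AO14}. Repeated lifts of $K_{k+1}$
therefore give $k$-regular graphs of girth at least $n$. Let $G_n$ be a
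$k$-regular graph of girth at least $n$ with the fewest vertices.

Suppose that two vertices $u,v$ of $G_n$ are at distance greater than $n$,
possibly infinite. Delete them, and join their neighborhoods $N(u)$ and $N(v)$
by a perfect matching. This gives a smaller simple $k$-regular graph. A cycle
with exactly one new edge contains an old path from $N(u)$ to $N(v)$, so its
length is at least $n$. A cycle with two or more new edges contains two disjoint
old paths, each joining distinct vertices of $N(u)\cup N(v)$. Each of them has
length at least $n-2$, so the cycle has length at least $2n-2\ge n$. The new
graph thus has girth at least $n$, contrary to the choice of $G_n$.
\end{remark}

\begin{small}
\begin{thebibliography}{MRUV10}

\bibitem[AGS12]{AGS12} G.~Arzhantseva, E.~Guentner, J.~\v Spakula, Coarse
non-amenability and coarse embeddings, {\it Geom. Funct. Anal.}, {\bf 22}
(2012), 22--36; {\tt arXiv:1101.1993}.

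\bibitem[AO14]{AO14} G.~Arzhantseva, D.~Osajda, Graphical small cancellation
groups with the Haagerup property, preprint, 2014; {\tt arXiv:1404.6807}.

\bibitem[DLS93]{DLS93} C.~Droms, J.~Lewin, H.~Servatius, The length of elements
in free solvable groups, {\it Proc. Amer. Math. Soc.}, {\bf 119} (1993), 27--33.

\bibitem[ES63]{ES63} P.~Erd\H os, H.~Sachs, Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl, {\it Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe}, {\bf 12} (1963), 251--257.

\bibitem[Khu14]{Khu14} A.~Khukhro, Embeddable box spaces of free groups,
{\it Math. Ann.}, {\bf 360} (2014), 53--66; {\tt arXiv:1304.4784}.

\bibitem[LMN02]{LMN02} N.~Linial, A.~Magen, A.~Naor, Girth and Euclidean
distortion, {\it Geom. Funct. Anal.}, {\bf 12} (2002), 380--394.

\bibitem[MRUV10]{MRUV10} A.~Myasnikov, V.~Roman'kov, A.~Ushakov, A.~Vershik, The
word and geodesic problems in free solvable groups, {\it Trans. Amer. Math.
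Soc.}, {\bf 362} (2010), 4655--4682; {\tt arXiv:0807.1032}.

\bibitem[Ost12]{Ost12} M.\,I.~Ostrovskii, Low-distortion embeddings of graphs
with large girth, {\it J. Funct. Anal.}, {\bf 262} (2012), 3548--3555;
{\tt arXiv:1108.2542}.

\end{thebibliography}
\end{small}
\end{document}
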